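\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\bO{\boldsymbol{\Omega}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Global existence and sharp blow-up time for the nonlocal mKdV equation with non-zero boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The inverse scattering transform of Zhang and Yan represents a solution of the nonlocal (reverse-space-time) mKdV equation with non-zero boundary conditions (NZBCs) for as long as that solution exists. We study how long this is. For arbitrary non-zero limits $q_\pm$ and regular scattering data, the lifespan is the first time at which a Fredholm determinant vanishes. In the defocusing case, a Herglotz function built from the Jost solutions gives global bounded solutions for a class of large data, and a necessary and sufficient condition for global existence near generic even data. In the focusing case, every small localized perturbation of a constant background is global. In the defocusing case, the small perturbation $1+\eps u$ is global if $\int u>0$. If $\int u<0$, it generically blows up, at a time asymptotic to an explicit multiple of $\eps^{-4}$.

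\medskip
\noindent{\it Keywords:} nonlocal mKdV equation; non-zero boundary conditions; inverse scattering transform; Herglotz function; global existence; blow-up

\section{Introduction}

The inverse scattering transform (IST) was introduced for the KdV equation \cite{GGKM} and later extended to the AKNS systems \cite{AKNS}. For the classical reductions of these systems, a positivity argument known as the vanishing lemma \cite{Zhou} makes the inverse problem solvable at every point of space-time. Without this positivity the IST can break down. Birnir \cite{Birnir} used inverse scattering to exhibit blow-up for the complex KdV equation, and complex mKdV solitons blow up as well \cite{BVW}.

The nonlocal reductions of Ablowitz and Musslimani \cite{AM13,AM16} have no evident positivity. For the nonlocal NLS equation, Genoud \cite{Genoud} showed with explicit solitons that data small in $H^s$ can blow up. Here we consider the real nonlocal mKdV equation
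\begin{equation}\label{eq}
q_t(x,t)-6\sigma q(x,t)q(-x,-t)q_x(x,t)+q_{xxx}(x,t)=0,\qquad q(x,0)=q^0(x),
\end{equation}
which is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. Zhang and Yan \cite{ZY} constructed its IST under the NZBCs $q\to q_\pm$ as $x\to\pm\infty$, with $q_+=\pm q_-$, and computed reflectionless solutions. Poles of higher order were added in \cite{ZTY}. Long-time asymptotics for $\sigma q_+q_-<0$ were derived by Zhou and Fan \cite{ZF1,ZF2}, and backgrounds vanishing on one side were treated in \cite{XF,Ryb}. For zero boundary conditions, Liu and Fan \cite{LF} proved global existence for data small in $L^1$.

To our knowledge, it has not been decided whether solutions with NZBCs are global, even for small perturbations of a constant. The small-norm argument of \cite{LF} does not apply, because the reflection coefficient generically has modulus one at the branch points, however small the perturbation is.

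Throughout, $q^0$ is real and smooth, $q^0_x$ is a Schwartz function, and the limits $q_\pm$ are \emph{arbitrary non-zero numbers}. By scaling and a change of sign we assume
\[
q_+>0,\qquad q_+q_-=\delta=\pm1,\qquad\text{and we put}\quad c=\sigma\delta .
\]
Let $(-T,T)$ be the maximal interval of existence. Our main results are the following.
\begin{itemize}
\item For $\sigma=\delta=1$, an explicit condition on the scattering data, with no smallness, gives $T=\infty$ and bounds uniform in time (Theorem \ref{th:global}). Near generic even data, $T=\infty$ if and only if all discrete eigenvalues lie on the unit circle (Corollary \ref{cor}).
\item For $\sigma=-1$, all small localized perturbations of $q\equiv1$ are global. No spectral assumption is needed (Theorem \ref{th:foc}).
\item For $\sigma=1$ and $q^0=1+\eps u$, put
\begin{equation}\label{muJ}
\mu=\int_\R u\d x,\qquad J=\int_0^\infty\big(u(x)-u(-x)\big)\int_{-x}^xu(s)\d s\d x .
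\end{equation}
For small $\eps>0$ the solution is global if $\mu>0$. If $\mu<0$ and $J\ne0$, it blows up, and $\eps^4T\to\pi/(16\mu^2|J|)$ as $\eps\to0$ (Theorem \ref{th:def}).
\end{itemize}

Several tools are borrowed. The matrix Miura map from the AKNS problem to a matrix Schr\"odinger equation was used by Demontis and van der Mee \cite{DM1,DM2}. The determinant formula goes back to Dyson \cite{Dyson}, and the inverse scattering approach to blow-up to \cite{Birnir}. Our contour pairings are weighted versions of the one in \cite{Zhou}. The use of the phase of a Herglotz function follows Gesztesy and Simon \cite{GS}. The new step is to find weights that restore positivity up to the branch points.

Sec.~2 sets up the direct problem. Sec.~3 treats the solvability of the inverse problem for data of any size. Sec.~4 deals with perturbations of the constant background, and Sec.~5 lists what remains open.

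\section{Direct scattering problem with NZBCs}

\subsection{Local solutions and Lax pair}

With $r(x,t)=\sigma q(-x,-t)$, Eq.~(\ref{eq}) becomes the local system
\begin{equation}\label{sys}
q_t-6qrq_x+q_{xxx}=0,\qquad r_t-6qrr_x+r_{xxx}=0,\qquad r(x,0)=r^0(x):=\sigma q^0(-x).
\end{equation}

\begin{lemma}\label{lem:loc}
Eq.~(\ref{eq}) has a unique maximal solution with $q-q^0\in C^\infty((-T,T);\mathcal S(\R))$, where $0<T\le\infty$. If $T<\infty$, then $|q|+|q_x|$ is unbounded on $\R\times(-T,T)$.
\end{lemma}

\begin{proof}
We use the classical energy method \cite{Kato}. The pair $p=(q-q^0,r-r^0)$ solves
\[
p_t+p_{xxx}-6qr\,p_x=6qr\,(q^0,r^0)_x-(q^0,r^0)_{xxx}.
\]
The transport coefficient is a real scalar. Integration by parts and Moser's inequalities therefore give $|\frac{\mathrm d}{\mathrm dt}\|p\|_{H^n}^2|\le C(1+\|p\|^2_{H^n})$, where $C$ depends only on $n$, $q^0$ and $\|(q,r)\|_{W^{1,\infty}}$. Parabolic regularization yields existence and the continuation criterion, and the $L^2$ estimate for differences yields uniqueness. Inserting the weight $\langle x\rangle^j$ produces only one new kind of term, with weight $\langle x\rangle^{j-1}$ and one more derivative. So Schwartz decay persists, by induction on $j$.

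The map $(q,r)\mapsto\sigma(r,q)(-x,-t)$ preserves (\ref{sys}) and its data. By uniqueness, the maximal interval is symmetric and $r(x,t)=\sigma q(-x,-t)$.
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $Q=\left[\begin{smallmatrix}0&q\\ r&0\end{smallmatrix}\right]$. The Lax pair is \cite{AM16,ZY}
\begin{equation}\label{lax}
\Phi_x=(ik\sigma_3+Q)\Phi,\qquad
\Phi_t=\big[(4k^2+2qr)(ik\sigma_3+Q)-2ik\sigma_3Q_x+[Q_x,Q]-Q_{xx}\big]\Phi .
\end{equation}
Note that $qr\to c$ at both ends, whatever the ratio $q_+/q_-$ is. As in \cite{ZY}, we use the uniformization variable $z$:
\[
\hat z=\frac cz,\qquad k=\frac{z+\hat z}2,\qquad\lambda=\frac{z-\hat z}2,\qquad y=x+6ct,\qquad\theta=\lambda y+4\lambda^3t .
\]
Put $D_+=\{\Im\lambda>0\}$, $\Sigma=\{\Im\lambda=0\}$ and $\tilde\varphi(z)=\varphi(\hat z)$. For $c=1$, $D_+$ is the upper half-plane $\C^+$. For $c=-1$, $\Sigma$ also contains the unit circle. The points $z$ and $-\hat z$ lie over the same $\lambda$, and $\mathrm d\lambda=k\,\mathrm dz/z$. The two points with $\lambda=0$ are the branch points.

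\subsection{Jost solutions and the Miura map}

The first equation in (\ref{lax}) reads $\mathcal D\Phi=k\Phi$, with $\mathcal D=-i\sigma_3(\partial_x-Q)$. One has
\[
\mathcal D^2-c=-\partial_x^2+U,\qquad U=Q_x+(qr-c)I,
\]
and $U$ is a real Schwartz matrix. Put $\Gamma_\pm=|q_\pm|^{1/2}\operatorname{diag}(1,1/q_\pm)$. Let $F,G$ be the matrix solutions of $-\Psi_{xx}+U\Psi=\lambda^2\Psi$ with
\[
F\e^{-i\theta}\to\Gamma_+\quad(x\to+\infty),\qquad G\e^{i\theta}\to\Gamma_-\quad(x\to-\infty).
\]
For real $\lambda\ne0$ we have $G(\lambda)=F(-\lambda)A(\lambda)+F(\lambda)B(\lambda)$, where
\begin{equation}\label{AB}
\Gamma_+A=\Gamma_--\frac1{2i\lambda}\int_\R\e^{i\theta}UG\d x,\qquad
\Gamma_+B=\frac1{2i\lambda}\int_\R\e^{-i\theta}UG\d x .
\end{equation}
We use the standard consequences of the Volterra equations (see \cite{DT}; they require neither self-adjointness nor a scalar potential). The functions $F\e^{-i\theta}$, $G\e^{i\theta}$ and $\lambda A$ are analytic in $\Im\lambda>0$ and smooth up to the real axis. They have expansions in $1/\lambda$ at infinity, which can be differentiated in $x$. The function $\lambda B$ is Schwartz. Finally,
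\begin{equation}\label{K}
F\e^{-i\theta}=\Gamma_++\int_0^\infty K(x,t;s)\e^{2i\lambda s}\d s,\qquad K(x,t;0)=\int_x^\infty U\d x'\;\Gamma_+ .
\end{equation}

Comparing asymptotics gives $\mathcal DF=F\Lambda(\lambda)$ and $\mathcal DG=G\Lambda(-\lambda)$, where $\Lambda(\lambda)=\left[\begin{smallmatrix}\lambda&i\\-ic&-\lambda\end{smallmatrix}\right]$. Define
\[
v(z)=(1,-ic/z)^{\mathsf T},\qquad w(z)=(1,icz).
\]
Then $\Lambda(\lambda)v(z)=kv(z)$. Also $v(\hat z)$ and $w(z)$ are right and left eigenvectors of $\Lambda(-\lambda)$ for the eigenvalue $k$, and $w(z)v(\hat z)=2czk$. Hence
\[
f(z)=F(\lambda)v(z),\qquad g(z)=G(\lambda)v(\hat z)
\]
solve $\mathcal D\Phi=k\Phi$. They also solve the second equation in (\ref{lax}). Indeed, the defect solves the first equation and is $o(\e^{\pm i\theta})$ as $x\to\pm\infty$, so it vanishes.

\subsection{Scattering coefficients and symmetry reductions}

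Since $\det(f,\tilde f)=-2i\lambda$, there are coefficients $a,b$, independent of $x$ and $t$, with
\begin{equation}\label{scat}
g=a\tilde f+zbf\quad\text{on }\Sigma,\qquad\det(f,g)=-2i\lambda a .
\end{equation}
Equivalently,
\begin{equation}\label{diag}
Av(\hat z)=a\,v(\hat z),\qquad Bv(\hat z)=zb\,v(z).
\end{equation}
Thus $a$ is analytic in $D_+$, $\det A=a(z)a(-\hat z)$, $a(\infty)=\delta q_+$ and $a(0)=|q_-|$. When $q_\pm=1$, $a$ and $\tilde a$ are the coefficients $s_{11}$ and $s_{22}$ of \cite{ZY}.

\begin{proposition}\label{pr:sym}
The following symmetries hold.
\begin{itemize}
\item Reality: $f$, $g$, $a$ and $zb$ all satisfy $\varphi(-\bar z)=\overline{\varphi(z)}$.
\item Nonlocality: $g=z\mathcal Pf$, where $(\mathcal P\varphi)(x,t)=-i\delta\left[\begin{smallmatrix}0&-\sigma\\1&0\end{smallmatrix}\right]\varphi(-x,-t)$ and $\mathcal P^2=\sigma$.
\item On $\Sigma$,
\begin{equation}\label{unit}
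f=\delta(a\tilde g+\hat zbg),\qquad\tilde b=-b,\qquad a\tilde a+cb^2=\delta .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The first statement holds because $Q$ is real. The operator $\mathcal P$ preserves the first equation in (\ref{lax}), and $z\mathcal Pf$ has the asymptotics of $g$. Applying $\mathcal P$ to (\ref{scat}) gives the first identity in (\ref{unit}). Now insert (\ref{scat}) for $g$ and $\tilde g$, and compare the coefficients of $f$ and $\tilde f$.
\end{proof}

\subsection{Discrete spectrum with simple poles}

We call $q^0$ \emph{regular} if $a$ has no zero on $\Sigma\setminus\{\lambda=0\}$ and all its zeros in $D_+$ are simple. These are the standing assumptions of \cite{ZY}.

\begin{proposition}\label{pr:reg}
Let $q^0$ be regular. Then $R=BA^{-1}$ is a Schwartz function of $\lambda$, $A^{-1}$ is continuous up to the real axis, and $a$ has finitely many zeros $z_j$. At each of them
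\[
g(z_j)=b_jz_jf(z_j),\qquad b_j^2=\sigma .
\]
The sum of the principal parts of $GA^{-1}$ is
\begin{equation}\label{res}
\sum_j\frac{C_jF(\lambda_j)v_jw_j}{\lambda-\lambda_j},\qquad C_j=\frac{b_j}{2cz_ja'(z_j)},
\end{equation}
where an index $j$ on $\lambda,k,\theta,v,w$ means evaluation at $z_j$.
\end{proposition}

\begin{proof}
At a branch point $\lambda a$ and $\lambda b$ are smooth. If $\lambda a\ne0$ there, then $1/a$ and $b/a$ are smooth. Otherwise $a$ is smooth, and (\ref{unit}) shows successively that $\lambda b$ vanishes, that $b$ vanishes, and that $a^2=\delta\neq0$ at that point. With (\ref{diag}), this gives the first assertions. The relation $b_j^2=\sigma$ follows from $\mathcal Pf(z_j)=b_jf(z_j)$. Finally,
\[
GA^{-1}=\sum_{\lambda(z)=\lambda}\frac{g(z)w(z)}{2czk\,a(z)} .
\]
Its poles in $\lambda$ are simple, and $\mathrm d\lambda=k\,\mathrm dz/z$ gives (\ref{res}).
\end{proof}

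The zeros are symmetric under the \emph{mirror map} $z\mapsto-\bar z$. For $\sigma=1$ this map changes the sign of $b_j$, so no zero is purely imaginary. We define the speed $\nu_j$ by
\begin{equation}\label{speed}
|\e^{2i\theta_j}|=\e^{-2\Im\lambda_j\,(y-\nu_jt)},\qquad\nu_j=4(\Im\lambda_j)^2-12(\Re\lambda_j)^2 .
\end{equation}

\subsection{Asymptotic behaviors for small data}

Put $\|q^0\|_*=\int_\R(1+|x|)^3|q^0_x|\d x$.

\begin{lemma}\label{lem:small}
Let $\delta=1$ and $\|q^0\|_*=O(\eps)$, with $\eps$ small. At $t=0$ we have $\Gamma_\pm=I+O(\eps)$, $\int(1+x^2)|U|\d x=O(\eps)$, and
\begin{equation}\label{ABsmall}
A=\Gamma_+^{-1}\Gamma_--\frac{\int U\d x+O(\eps^2)}{2i\lambda}\quad(\Im\lambda\ge0),\qquad
B=\frac{\int\e^{-2i\lambda x}U\d x+O(\eps^2)}{2i\lambda}\quad(\lambda\in\R).
\end{equation}
On each of the two sheets over $\{|\lambda|\le\frac12,\ \Im\lambda\ge0\}$, $\lambda a-\lambda=O(\eps)$ in $C^1$. Any zero of $a$ there has $b_jz_j=1+O(\eps)$.
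\end{lemma}

\begin{proof}
The first two bounds follow from the definition of $\|\cdot\|_*$. The Volterra kernel $(\e^{2i\lambda s}-1)/(2i\lambda)$ is bounded by $s$, and its $\lambda$-derivative by $s^2$. Iteration gives $G\e^{i\theta}=\Gamma_-+O(\eps\langle x\rangle)$, and (\ref{ABsmall}) follows from (\ref{AB}). It also shows that $F$ and $G$ at $x=0$ equal $I+O(\eps)$ in $C^1$ with respect to $\lambda$. Now evaluate $\det(f,g)$ and the first components of $f,g$ at $x=0$.
\end{proof}

\section{Inverse scattering problem with NZBCs}

\subsection{Marchenko equation and the lifespan}

Let $q^0$ be regular. For all real $x,t$ define the real matrix
\[
\Omega(x,t)=\frac1\pi\int_\R R\,\e^{2i\theta}\d\lambda-2i\sum_jC_j\e^{2i\theta_j}v_jw_j .
\]
Let $\bO$ be the operator $\varphi\mapsto\int_0^\infty\varphi(s')\Omega(x+s+s',t)\d s'$ on row vectors in $L^2(0,\infty)$. Its kernel is smooth and rapidly decreasing. Hence it is trace class, depends smoothly on $(x,t)$, and tends to zero as $x\to+\infty$, locally uniformly in $t$. Put
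\[
\tau(x,t)=\det(I+\bO).
\]
The transform $h(\lambda)=\int_0^\infty\varphi(s)\e^{2i\lambda s}\d s$ identifies $L^2(0,\infty)$ with the Hardy space $H^2$ of the upper half-plane. In these terms, $\tau(x,t)=0$ exactly when there is a row $h\in H^2\setminus\{0\}$ such that
\begin{equation}\label{null}
\psi(\lambda):=h(-\lambda)+h(\lambda)R(\lambda)\e^{2i\theta}\ \in\ H^2+\sum_j\frac{C_j\e^{2i\theta_j}h(\lambda_j)v_jw_j}{\lambda-\lambda_j}.
\end{equation}
The corresponding $\varphi=-\bO\varphi$ is smooth and rapidly decreasing. So $h$ and $\psi$ are continuous up to the real axis, and are $O(1/\lambda)$ at infinity in the closed half-plane.

\begin{theorem}\label{th:tau}
Let $q^0$ be regular. For $|t|<T$,
\begin{equation}\label{dyson}
\tau(x,t)=\exp\Big(-\int_x^\infty(s-x)\,(qr-c)(s,t)\d s\Big)>0 .
\end{equation}
If $T<\infty$, then $\tau$ vanishes at some point with $|t|=T$ and $y\ge0$.
\end{theorem}

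\begin{proof}
Write $M=F\e^{-i\theta}$. For $|t|<T$ and real $\lambda$,
\[
GA^{-1}\e^{i\theta}=M(-\lambda)+M(\lambda)R\,\e^{2i\theta}.
\]
By Proposition \ref{pr:reg}, the left side lies in $\Gamma_++H^2$ once its principal parts are removed. Taking Fourier transforms gives the Marchenko equation
\begin{equation}\label{mar}
K(x,t;s)+\Gamma_+\Omega(x+s,t)+\int_0^\infty K(x,t;s')\Omega(x+s+s',t)\d s'=0,\qquad s\ge0.
\end{equation}
The operator $\bO$ is equivalent to the one with kernel $\Omega(s+s',t)$ on $(x/2,\infty)$. Where $\tau\ne0$, the logarithmic derivative of its determinant with respect to the endpoint is minus the trace of the resolvent kernel at that endpoint. By (\ref{mar}) and (\ref{K}),
\[
\partial_x\log\tau=\tfrac12\operatorname{tr}\big(\Gamma_+^{-1}K(x,t;0)\big)=\int_x^\infty(qr-c)\d x' .
\]
So (\ref{dyson}) holds on the maximal half-line $(x_0,\infty)$ where $\tau\ne0$. Continuity forces $x_0=-\infty$.

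Suppose that $T<\infty$ and that $\tau\ne0$ on $\{|t|\le T,\ y\ge0\}$. Then $(I+\bO)^{-1}$ is uniformly bounded on this set. By (\ref{mar}) and its $x$-derivative, $K$ and $K_x$ are bounded, first in $L^2$ and then pointwise. The off-diagonal entries of $K(x,t;0)\Gamma_+^{-1}$ are $q_+-q$ and $\sigma q_--r$. Hence $q,r,q_x,r_x$ are bounded for $y\ge0$, $|t|<T$. Since $r(x,t)=\sigma q(-x,-t)$, they are also bounded for $y\le0$. This contradicts Lemma \ref{lem:loc}.
\end{proof}

\subsection{Blow-up caused by the discrete spectrum}

Let $\bO_0$ be the part of $\bO$ that comes from $R$. On $H^2$ we have $\bO=\bO_0+\sum_jX_j\,\ell_j(\cdot)\,e_j$, where
\[
X_j=-iC_j\e^{2i\theta_j},\qquad\ell_j(h)=h(\lambda_j)v_j,\qquad e_j=\frac{iw_j}{\lambda+\lambda_j}.
\]
If $\|\bO_0\|<1$, then $\det(I+\bO_0)>0$ and
\begin{equation}\label{fin}
\tau=\det(I+\bO_0)\,\det\big(\delta_{lj}+\mathcal G_{lj}X_j\big),\qquad\mathcal G_{lj}=\ell_j\big((I+\bO_0)^{-1}e_l\big).
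\end{equation}
Applying the mirror map to the indices conjugates $X_j$ and $\mathcal G_{lj}$. When $\bO_0=0$, $\mathcal G$ reduces to
\begin{equation}\label{cauchy}
\mathcal G^0_{lj}=\frac{iw_lv_j}{\lambda_l+\lambda_j}=\frac{2i}{z_j-\hat z_l}.
\end{equation}
This is a Cauchy matrix, so all its minors are non-zero.

\begin{theorem}\label{th:blow}
Let $q^0$ be regular. Suppose that a zero $z_1$ of $a$ has $\Re\lambda_1\ne0$ and $\nu_1>0$, and that no zero other than $z_1$ and $z_2=-\bar z_1$ has speed $\nu_1$. Then $T<\infty$.
\end{theorem}

\begin{proof}
Let $t\to+\infty$ along $y=\nu_1t+y_0$. The phase $\lambda(y+s)+4\lambda^3t$ has derivative at least $y+s$. Two integrations by parts bound the kernel of $\bO_0$ by $C(y+s+s')^{-2}$. Hence $\|\bO_0\|\to0$ and $\mathcal G\to\mathcal G^0$.

By (\ref{speed}), $X_j\to0$ for the slower zeros and $|X_j|\to\infty$ for the faster ones. The product of the faster $X_j$ is real and has a fixed sign. Divide the last determinant in (\ref{fin}) by this product, and take the Schur complement of the faster block. The result is a non-zero real constant times
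\[
|1+\alpha X_1|^2-|\beta X_1|^2+o(1).
\]
Here $\alpha$ and $\beta$ are ratios of minors of (\ref{cauchy}), so they are non-zero.

On this line $\theta_1=\lambda_1y_0+\lambda_1(\nu_1+4\lambda_1^2)t$. The coefficient of $t$ is real, and it is non-zero because $\lambda_1^2\notin\R$. So $X_1$ takes any prescribed non-zero value for a suitable $y_0$ and a sequence $t\to\infty$. Taking $X_1$ small, and then $X_1=-1/\alpha$, we see that $\tau$ takes both signs. By Theorem \ref{th:tau}, $T<\infty$.
\end{proof}

\subsection{A Herglotz function and global solutions}

In this subsection $\sigma=\delta=1$, so that $a\tilde a=1-b^2$. We introduce the condition
\begin{equation}\label{P}
a\tilde a\notin(-\infty,0]\ \text{ for real }z\ne0,\pm1,\qquad\text{and}\quad\lim_{z\to1}\lambda b\ \text{ is zero or non-real.}\tag{P}
\end{equation}
The first part says that $b\notin(-\infty,-1]\cup[1,\infty)$. Hence $\omega=(1-b)/\sqrt{1-b^2}$, with the principal root, has positive real part. Moreover
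\begin{equation}\label{om}
\Re\omega^{\pm1}\ge\frac1{C|a|},\qquad|a|\asymp|\tilde a|\asymp1+|b|\qquad\text{on }\Sigma .
\end{equation}
This needs checking only near $z=\pm1$. There either $b\to0$ and $|a|\to1$, or $\lambda b\to\beta\notin\R$. In the second case $|a|\asymp1/|\lambda|$ and $\omega^2=-1+2\lambda/\beta+O(\lambda^2)$, which gives (\ref{om}).

Write $\varphi^\sharp(z)=\varphi(1/\bar z)^*$, where $*$ is the conjugate transpose. The following identity is the source of positivity.

\begin{lemma}\label{lem:id}
Assume (\ref{P}). Let $f,g$ be any scalar or vector functions with $g=a\tilde f+zbf$ for all real $z\ne0,\pm1$. At a real point $z$, let $d$ be given by $\bar ad=|a|\,\overline{\sqrt{1-b^2}}$. Then
\begin{equation}\label{id}
\frac{zg^\sharp f+z^{-1}f^\sharp g}{d}=\frac{\bar\omega\,|zf+g|^2+\bar\omega^{-1}|zf-g|^2}{2z|a|}.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis and the last two identities in (\ref{unit}) imply $f=a\tilde g+bg/z$. Hence $p_\pm=zf\pm g$ satisfy $\tilde p_\pm=\pm(1\mp b)p_\pm/(za)$. The numerator on the left of (\ref{id}) equals
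\[
\tfrac12(\tilde p_+^{\,*}p_+-\tilde p_-^{\,*}p_-)=\frac{(1-\bar b)|p_+|^2+(1+\bar b)|p_-|^2}{2z\bar a}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:global}
Let $\sigma=\delta=1$ and assume (\ref{P}). Suppose that the zeros of $a$, if there are any, are simple and lie on the unit circle. Label those with $k>0$ so that $0<k_1<\dots<k_N<1$, and suppose that $b_j=(-1)^{j-1}$. Then $T=\infty$ and
\[
\sup_{(x,t)\in\R^2}\big(|q|+|q_x|\big)<\infty .
\]
\end{theorem}

\begin{proof}
Fix $x$ and $|t|<T$. No constant below depends on $(x,t)$. We regard functions of $z\in\C^+$ as functions of $k$ in the plane cut along $\{k\in\R:|k|\ge1\}$. The half-plane $\Im k>0$ corresponds to $|z|>1$.

\emph{Step 1: the Herglotz function.} The functions $a$ and $a^\sharp$ have the same zeros. Both are positive on the imaginary axis, since they are real, non-vanishing and positive at infinity. So $aa^\sharp$ has an analytic square root $d$ that is positive on this axis, and $d\to1$ as $z\to\infty$. For $-1<k<1$, $d$ is real. Its zeros $\pm k_j$ are simple, and $\partial_kd(\pm k_j)$ has the sign $\pm(-1)^j$.

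For real $z$ we have $(\bar ad)^2=|a|^2\,\overline{(1-b^2)}$, and $\bar ad\to q_+>0$ at infinity. By (\ref{P}) and continuity, $d$ is as in Lemma \ref{lem:id} on both rays $|z|>1$. Define
\[
H(k)=\frac{i\,(zg^\sharp f+z^{-1}f^\sharp g)}{\lambda d}.
\]
The exponentials $\e^{\pm i\theta}$ cancel, and $H\to4i$ as $k\to\infty$ with $\Im k\ge0$. On the upper side of the cuts $z\lambda>0$, and (\ref{om}), (\ref{id}) give
\begin{equation}\label{ImH}
\Im H\ge\frac{z^2|f|^2+|g|^2}{Cz\lambda|a|^2},\qquad|\arg(H/i)|\le|\arg\omega| .
\end{equation}
On $(-1,1)$ the function $H$ is real, and its residue at $k_j$ is
\[
\frac{2b_j|f(z_j)|^2}{\sqrt{1-k_j^2}\;\partial_kd(k_j)}<0 .
\]
The residue at $-k_j$ is negative as well, since both $b_j$ and $\partial_kd$ change sign. At the branch points $H=O(|k\mp1|^{-1/2})$. The Poisson formula now shows that $\Im H>0$ for $\Im k>0$.

\emph{Step 2: a uniform bound for $H$.} Let $\xi$ be the boundary value of $\arg(H/i)$, so that $|\xi|\le\pi/2$. By (\ref{ImH}) and the decay of $b$, $\|\xi\|_{L^1}\le C$. Since $H\to4i$ at infinity,
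\[
\log\frac{H(k)}{4i}=\frac1\pi\int_\R\frac{\xi(s)}{s-k}\d s .
\]
Hence $|H(i)|\le C$. The Poisson formula at $k=i$ then gives
\begin{equation}\label{bound}
\int_{|k|>1}\frac{\Im H}{1+k^2}\d k+\sum_{\text{zeros}}|f(z_j)|^2\le C .
\end{equation}

\emph{Step 3: the trace formula.} Let $P=f_1g_1/a$, where the subscripts denote components. It is meromorphic in the cut plane, and bounded near $\pm1$ and $\infty$. By (\ref{lax}), $P_x=2ikP+qS$ with $S=(f_1g_2+f_2g_1)/a$. As $z\to\infty$, $S=-2i\lambda+2f_2g_1/a=-2ik+O(1/k)$. Therefore
\begin{equation}\label{Pexp}
P=q+\frac{q_x}{2ik}+O(k^{-2}).
\end{equation}
The jump of $P$ across the cuts is
\[
\Delta=P-\tilde P=\frac{zb}af_1^2+\frac b{z\tilde a}\tilde f_1^2 .
\]
By (\ref{scat}), (\ref{unit}) and (\ref{om}), $|\tilde f|+|\tilde g|\le C(|zf|+|g|)$ for $|z|>1$. For bounded $k$, (\ref{ImH}) then gives $|P|+|\tilde P|\le C|\lambda a|\Im H\le C\Im H$. For large $k$ we use the second expression for $\Delta$ and the rapid decay of $b$. Altogether $|\Delta|\le C\langle k\rangle^{-4}\Im H$.

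By (\ref{bound}), $\int\langle k\rangle^2|\Delta|\d k\le C$, and the residues $\pi_j$ of $P$ are bounded. Liouville's theorem gives
\begin{equation}\label{trace}
P(k)=q+\frac1{2\pi i}\int_{|s|>1}\frac{\Delta(s)}{s-k}\d s+\sum_{\text{zeros}}\frac{\pi_j}{k-k(z_j)} .
\end{equation}
Comparison with (\ref{Pexp}) shows that $|q_x|\le C$. Next, integrate the boundary values in (\ref{trace}) against a fixed $\chi\in C_c^\infty(2,3)$ with $\int\chi=1$. The left side is bounded by (\ref{bound}). The integral term is bounded by $C\|\Delta\|_{L^1}$, because the Cauchy transform of $\chi$ is bounded. Hence $|q|\le C$, and Lemma \ref{lem:loc} completes the proof.
\end{proof}

Even data give solutions of the local mKdV equation. Near them, the condition on the location of the zeros is also necessary.

\begin{corollary}\label{cor}
Let $\sigma=\delta=1$, and let $q^*$ be an even datum with $\lambda a\ne0$ at $z=1$. If $\|q^0-q^*\|_*$ is sufficiently small, then $T=\infty$ if and only if all zeros of $a$ lie on the unit circle.
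\end{corollary}

\begin{proof}
For $q^*$ the operator $\mathcal D$ is self-adjoint, so the zeros lie on the circle. Comparing asymptotics gives $\sigma_1\overline{f(1/\bar z)}=izf(z)$ and $\sigma_1\overline{g(1/\bar z)}=ig(z)/z$. Hence $a^\sharp=a$ and $b$ is imaginary, so (\ref{P}) holds. At a zero, differentiating the Wronskian gives $\partial_k\det(f,g)=-i\int(f_1g_2+f_2g_1)\d x$, that is,
\[
\sqrt{1-k_j^2}\;\partial_ka(k_j)=-b_j\int_\R|f_1(z_j)|^2\d x .
\]
So the zeros are simple. Since $a>0$ at $k=0$, we get $b_j=(-1)^{j-1}$.

By (\ref{AB}), $\lambda A,\lambda B$ for $|\lambda|\le1$ and $A,B$ for $|\lambda|\ge1$ depend continuously on the datum in the supremum norm. For $q^*$, neither $\lambda a$ nor $\lambda b$ vanishes at $z=\pm1$. Therefore (\ref{P}), the number and simplicity of the zeros, and the signs $b_j$ all persist. The speeds stay close to the distinct positive numbers $4(1-k_j^2)$. If all zeros are on the circle, Theorem \ref{th:global} applies. Otherwise some $\lambda_j^2$ is not real, and Theorem \ref{th:blow} applies.
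\end{proof}

\section{Perturbations of the constant background}

\subsection{The focusing case: global solutions}

\begin{theorem}\label{th:foc}
There is an absolute constant $\eps_0>0$ such that, for $\sigma=-1$ and $\delta=1$, every datum with $\|q^0\|_*\le\eps_0$ has $T=\infty$.
\end{theorem}

\begin{proof}
Put $\eps=\|q^0\|_*$. Here $c=-1$, and the two points over a real $\lambda\in[-\frac12,\frac12]$ are $z$ and $\bar z$ on the unit circle. There $\hat z=-\bar z$. By Proposition \ref{pr:sym}, $b$ is real and $|a|^2=1+b^2$.

By Lemma \ref{lem:small}, $A$ is invertible for $|\lambda|\ge\frac12$, and $\lambda a$ is injective on each sheet over the remaining half-disc. The mirror map preserves each sheet. So each sheet carries at most one zero of $a$, and it is simple and purely imaginary. In particular $q^0$ is regular. At such a zero
\begin{equation}\label{zeros}
\lambda_j=i\kappa_j,\qquad0<\kappa_j\le C\eps,\qquad\partial_\lambda a=\frac{1+O(\eps)}{i\kappa_j}.
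\end{equation}
We set $\kappa_j=0$ if the zero is absent. By Theorem \ref{th:tau}, it suffices to show that (\ref{null}) forces $h=0$.

Introduce the weight
\[
W(\lambda)=I-\phi(\lambda)\sigma_2,\qquad\phi(\lambda)=\lambda-\frac{\lambda^2(\lambda-i\kappa_1)(\lambda-i\kappa_2)}{(\lambda+i/10)^3},
\]
which is bounded and analytic in $\C^+$. On $\R$, each factor $(\lambda-i\kappa)/(\lambda+i/10)$ with $0\le\kappa\le1/10$ has modulus at most $1$. It differs from $1$ by $(\kappa+1/10)/|\lambda+i/10|$ in modulus. Hence $|\phi|\le\frac12$ and $|\phi-\lambda|\le10\lambda^2$ on $\R$. Also $\phi(\lambda_j)=\lambda_j$. Consider
\[
\mathcal I=\int_\R\psi(\lambda)W(\lambda)h(-\bar\lambda)^*\d\lambda .
\]

We first evaluate $\mathcal I$ by residues. The vector $v_j$ is real, and a direct computation gives $w_j(I-\lambda_j\sigma_2)=-z_jk_jv_j^{\mathsf T}$. Moreover $-z_jk_jC_j=b_jz_j/(2\partial_\lambda a)$. By (\ref{zeros}) and Lemma \ref{lem:small},
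\[
\mathcal I=-\pi\sum_j\kappa_j\,(1+O(\eps))\,\e^{2i\theta_j}\,|h(\lambda_j)v_j|^2 .
\]
Since $\e^{2i\theta_j}>0$, we obtain $\Re\mathcal I\le0$.

We now bound $\Re\mathcal I$ from below. Fix a small $\lambda_0\le\frac12$ and put $m(z)=h(\lambda)v(z)$. For real $|\lambda|\le\lambda_0$,
\[
I-\lambda\sigma_2=\frac12\sum_{\lambda(z)=\lambda}v(\hat z)v(\hat z)^* .
\]
If $W$ is replaced by this matrix, then by (\ref{diag}) the integrand becomes
\[
\frac12\sum_{\lambda(z)=\lambda}\Big(m(\hat z)+\frac{zb}a\,\e^{2i\theta}m(z)\Big)\overline{m(\hat z)} .
\]
The modulus $|b/a|$ is the same at $z$ and $\hat z$, and
\[
1-\Big|\frac ba\Big|\ge\frac1{2|a|^2}\ge\frac{\lambda^2}{2(\lambda_0+C\eps)^2},\qquad\frac12\sum_{\lambda(z)=\lambda}|m(z)|^2\ge\frac12|h(\lambda)|^2 .
\]
The replacement costs at most $C\int_{|\lambda|\le\lambda_0}\lambda^2|h|^2$, since $\|R\|\le C$ there by (\ref{diag}). For $|\lambda|\ge\lambda_0$, the Hermitian part of $W$ is at least $\frac12$, and $\|R\|\le C\eps/\lambda_0$ by (\ref{ABsmall}). Therefore
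\[
\Re\mathcal I\ge\Big(\frac1{4(\lambda_0+C\eps)^2}-C\Big)\int_{|\lambda|\le\lambda_0}\lambda^2|h|^2\d\lambda
+\Big(\frac12-\frac{C\eps}{\lambda_0}\Big)\int_{|\lambda|\ge\lambda_0}|h|^2\d\lambda .
\]
Choose first $\lambda_0$ and then $\eps_0$ so small that both coefficients are positive. Then $h=0$.
\end{proof}

\subsection{The defocusing case: dichotomy and blow-up time}

For $\sigma=1$ the mirror map exchanges the two branch points. So no symmetry keeps an eigenvalue born at a branch point on the unit circle.

\begin{theorem}\label{th:def}
Let $\sigma=1$ and $q^0=1+\eps u$, where $u$ is a real Schwartz function. Define $\mu$ and $J$ by (\ref{muJ}), and assume $\mu\ne0$. For all sufficiently small $\eps>0$ the following hold.
\begin{itemize}
\item[(i)] If $\mu>0$, then $T=\infty$, and $q,q_x$ are bounded on $\R^2$.
\item[(ii)] If $\mu<0$, then $a$ has exactly two zeros, and $T=\infty$ if and only if they lie on the unit circle.
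\item[(iii)] If $\mu<0$ and $J\ne0$, then $T<\infty$, and
\[
\lim_{\eps\to0}\eps^4T=\frac{\pi}{16\mu^2|J|}.
\]
\end{itemize}
\end{theorem}

For example, if $u$ is supported in $[0,\infty)$, then $J=\mu^2/2$. The solution is then global for $\mu>0$, and blows up at time $T\sim\pi/(8\mu^4\eps^4)$ for $\mu<0$.

\begin{proof}
Constants may depend on $u$, but not on $\eps,x,t$.

\emph{Step 1: scattering data.} Since $\int U\d x=2\eps\mu I+O(\eps^2)$, Lemma \ref{lem:small} gives
\begin{equation}\label{a0}
A=a_0I+O\Big(\frac{\eps^2}{|\lambda|}\Big),\qquad B=-\frac{i\eps\mu}\lambda I+O\Big(\eps+\frac{\eps^2}{|\lambda|}\Big),\qquad a_0:=1+\frac{i\eps\mu}\lambda .
\end{equation}
By (\ref{diag}), $a=a_0+O(\eps^2/|\lambda|)$. For real $z$, $zb=-i\eps\mu/\lambda+O(\eps+\eps^2/|\lambda|)$ when $|\lambda|\le\frac12$, and $b=O(\eps)$ otherwise. Hence on $\Sigma$
\[
|a|\asymp1+|b|\asymp1+\eps/|\lambda|,\qquad|\Re b|\le C\eps(1+|b|).
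\]
So (\ref{P}) holds. From $\omega^2=(1-|b|^2-2i\Im b)/|1+b|^2$ we see that (\ref{om}) holds uniformly in $\eps$.

If $\mu>0$, then $a$ has no zeros, and Theorem \ref{th:global} gives (i). If $\mu<0$, Rouch\'e's theorem gives exactly two zeros, $z_1$ near $1$ and $z_2=-\bar z_1$. They are simple, and
\[
\lambda_1=i\kappa,\qquad\kappa=\eps|\mu|+O(\eps^2),\qquad\partial_\lambda a(z_1)=\frac{1+O(\eps)}{i\kappa},\qquad b_1=1,\quad b_2=-1 .
\]
In particular $\nu_1>0$. Theorems \ref{th:blow} and \ref{th:global} give (ii).

\emph{Step 2: the distance from the circle.} Write $z_1=\e^{i\gamma}$, so that $\kappa=\sin\gamma$. At $t=0$ and $x\ge0$ put $if_2/f_1=\e^{i\vartheta}$, with $f=f(z_1)$. The Volterra equation gives $\vartheta=-\gamma+O(\eps\langle x\rangle^{-3})$, and $\mathcal Pf=f$ gives $\vartheta(0)=0$. Let $u_e,u_o$ be the even and odd parts of $u$. By (\ref{lax}),
\[
\vartheta_x=-4\sin\frac{\vartheta+\gamma}2\,\sin\frac{\vartheta-\gamma}2+2\eps u_e\cos\vartheta+2i\eps u_o\sin\vartheta .
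\]
Thus $\vartheta_x=2\eps u_e+O(\eps^2\langle x\rangle^{-3})$. Integrating from $0$ and from $\infty$, we get
\[
\vartheta=\eps\int_{-x}^xu\d s+O(\eps^2),\qquad\Im\gamma=O(\eps^2),\qquad\Im(\vartheta+\gamma)=O(\eps^2\langle x\rangle^{-2}).
\]
Substituting back gives $\Im\vartheta_x=2\eps^2u_o\int_{-x}^xu\d s+O(\eps^3\langle x\rangle^{-2})$. Integration over $(0,\infty)$ yields
\[
\Im\kappa=-\eps^2J+O(\eps^3).
\]

From now on $J\ne0$. Put $T_*=\pi/(16\mu^2|J|\eps^4)$ and $E=\e^\zeta$, where $\zeta=2i\theta_1=-2\kappa(y-4\kappa^2t)$. The map $(x,t)\mapsto\zeta$ is a real linear bijection onto $\C$, and
\begin{equation}\label{zeta}
\Re\zeta=-2\Re\kappa\,(y-\nu_1t),\qquad
\Im\zeta=16|\kappa|^2\Im\kappa\;t+\frac{\Im\kappa}{\Re\kappa}\Re\zeta .
\end{equation}
Hence $|\Im\zeta|=\pi(1+O(\eps))|t|/T_*+O(\eps)$ whenever $\Re\zeta$ is bounded.

\emph{Step 3: the upper bound.} Fix $L\ge1$ and let
\[
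\mathcal R_L=\{|\Re\zeta|\le L,\ T_*/4\le t\le2T_*\}.
\]
On this set $\eps y\asymp\eps^3t\asymp1/\eps$. By (\ref{a0}), uniformly on $\R$,
\[
R=\frac{-i\eps\mu}{\lambda+i\eps\mu}\,I+O(\eps).
\]
The norm of a Hankel operator is at most the supremum of its symbol. Rescale $\lambda=\eps\lambda'$, and approximate $-i\mu/(\lambda'+i\mu)$ uniformly by a function in $C_c^\infty$. For that function, the integration by parts in the proof of Theorem \ref{th:blow} applies with $(\eps y,\eps^3t)$ in place of $(y,t)$. It follows that $\|\bO_0\|\to0$ uniformly on $\mathcal R_L$ as $\eps\to0$.

The norms of $e_j$ and $\ell_j$ are $O(\eps^{-1/2})$, so $\mathcal G=\mathcal G^0+o(1/\eps)$. Moreover $\mathcal G^0_{11}=1/\kappa$, $\mathcal G^0_{12}=O(1)$ and $X_1=\frac12\kappa E(1+O(\eps))$. By (\ref{fin}), on $\mathcal R_L$,
\begin{equation}\label{tauE}
\tau=\det(I+\bO_0)\big(|1+\alpha E|^2-|\beta E|^2\big),\qquad\alpha=\tfrac12+o(1),\quad\beta=o(1),
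\end{equation}
where $\alpha$ and $\beta$ are continuous in $(x,t)$.

Let $\zeta_0=\log2+i\pi\operatorname{sgn}\Im\kappa$. Any fixed small disc centered at $\zeta_0$ lies in $\mathcal R_L$ for small $\eps$. On its boundary, $1+\alpha E$ has the same winding number as $1+\e^\zeta/2$, namely one. So it vanishes inside the disc, and there $\tau\le0$. Theorem \ref{th:tau} and (\ref{zeta}) give $T\le(1+o(1))T_*$.

\emph{Step 4: where $\tau$ can vanish.} We claim that there is $c_0>0$, independent of $\eps$, such that
\begin{equation}\label{claim}
\tau(x,t)=0\quad\Longrightarrow\quad-\Re E\ge c_0(1+|E|^2).
\end{equation}
Let $h\ne0$ satisfy (\ref{null}), and put
\[
m(z)=h(\lambda)v(z),\qquad n(z)=a(z)\,\psi(\lambda)v(\hat z)/z .
\]
Both are analytic in $\C^+$, and $n(z_j)=b_j\e^{2i\theta_j}m(z_j)$ by (\ref{res}) and (\ref{null}). Away from $z_1,z_2$, the functions $m$ and $n/a$ are bounded, and they are $O(1/z)$ at infinity. By (\ref{diag}), the scalar functions $m\e^{i\theta}$ and $zn\e^{-i\theta}$ satisfy the hypothesis of Lemma \ref{lem:id}. Set
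\[
\mathcal E=\int_\R\frac{|m|^2+|n|^2}{|a|^2}\d z>0 .
\]

Let $z_1^0,z_2^0$ be the zeros of $a_0$. They lie on the unit circle, within $O(\eps^2)$ of $z_1,z_2$. Let $\mathbb D_j$ be the disc of radius $\eps|\mu|/2$ about $z_j^0$. Let $S$ be the supremum of $|m|^2+|n|^2$ on the two concentric discs of radius $3\eps|\mu|/4$.

The functions $\lambda m/(\lambda+i\eps)$ and $\lambda n/(\lambda+i\eps)$ belong to the Hardy space of the $z$ half-plane, with squared norms $O(\mathcal E)$. On the larger discs $\Im z\asymp\eps$ and $|\lambda/(\lambda+i\eps)|\asymp1$. Hence
\begin{equation}\label{S}
S\le C\mathcal E/\eps .
\end{equation}

Since $a_0^\sharp=a_0$, both $a$ and $a^\sharp$ equal $a_0(1+O(\eps))$ outside $\mathbb D_1\cup\mathbb D_2$. There we define $d=a\sqrt{a^\sharp/a}$, taking the root near $1$. On $\R$ we have $\Re(\bar ad)>0$, so $d$ is as in Lemma \ref{lem:id}. That lemma and (\ref{om}) give
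\[
\frac{\mathcal E}C\le\Re\int_\R\frac{n^\sharp m+m^\sharp n}{zd}\d z=\Re\sum_{j=1,2}\oint_{\partial\mathbb D_j}\frac{n^\sharp m+m^\sharp n}{zd}\d z .
\]
The deformation is legitimate because the integrand is bounded outside the discs and is $O(z^{-2})$ at infinity.

Replacing $d$ by $a_0$ on the circles costs $O(\eps^2S)$. The residue of $1/(za_0)$ at $z_j^0$ is $i\eps|\mu|b_j(1+O(\eps^2))$. By Cauchy's estimates, the numerator at $z_j^0$ is
\[
2\Re(m\bar n)(z_j^0)=2b_j\Re E\;|m(z_j)|^2+O(\eps S).
\]
Using $(1+|E|^2)|m(z_j)|^2\le S$ and (\ref{S}), we obtain
\[
\frac{\mathcal E}C\le-4\pi\eps|\mu|\Re E\sum_j|m(z_j)|^2+O(\eps^2S)\le C\Big(\frac{\max(0,-\Re E)}{1+|E|^2}+\eps\Big)\mathcal E .
\]
This proves (\ref{claim}) for small $\eps$.

\emph{Step 5: the lower bound.} By Theorem \ref{th:tau}, $\tau$ vanishes at a point with $|t|=T$ and $y\ge0$. By (\ref{claim}), at this point $|\Im\zeta|\ge\pi/2$ and $|\Re\zeta|\le L$, with $L$ independent of $\eps$. Then (\ref{zeta}) gives $|t|\ge(\frac12-o(1))T_*$ and $y=\nu_1t+O(1/\eps)$. Since $y\ge0$, we must have $t>0$.

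By Step 3, the point therefore lies in $\mathcal R_L$. Now (\ref{tauE}) forces $E=-2+o(1)$, so $|\Im\zeta|\ge\pi-o(1)$. Hence $T\ge(1-o(1))T_*$, which proves (iii).
\end{proof}

\section{Conclusions and discussions}

We have obtained criteria for the IST of the nonlocal mKdV equation with NZBCs to give a global solution, and we have allowed $|q_+|\ne|q_-|$. Near a constant background the two nonlinearities behave differently. The focusing equation is always globally solvable there. For the defocusing equation the sign of $\int u$ generically decides between global existence and blow-up, and the blow-up time is known to leading order. In particular, arbitrarily small smooth compactly supported perturbations of $q\equiv1$ blow up.

Some questions remain open. We have not shown that (\ref{P}) or the signs in Theorem \ref{th:global} are necessary for large data. Theorem \ref{th:blow} does not cover eigenvalues with non-positive or coinciding speeds. Theorem \ref{th:foc} gives no bound uniform in time, and Theorem \ref{th:def} does not treat $\mu=0$. For $q_+q_-<0$ we have proved only Theorems \ref{th:tau} and \ref{th:blow}.

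\end{document}
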